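\documentclass[a4paper,12pt,leqno]{article}

\title{The Expressive Power of $k$-ary Exclusion Logic\\ and $k$-ary Strict Inclusion Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\ESOf}{\mathrm{ESO}_f}
\newcommand{\EXC}{\mathrm{EXC}}
\newcommand{\INCs}{\mathrm{INC}^s}
\newcommand{\DEP}{\mathrm{DEP}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\E}{\mathbb{E}}
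\newcommand{\eu}{\mathrm{e}}

\begin{document}
\maketitle

\begin{abstract}
R\"onnholm has proved that the sentences of $k$-ary exclusion logic, $\EXC[k]$, capture $k$-ary existential second order logic, $\ESO[k]$, and that $k$-ary inclusion logic with strict semantics, $\INCs[k]$, is at least as expressive. He asked whether $\INCs[k]$ captures $\ESO[k]$ as well.

We first extend the characterization of $\EXC[k]$ from sentences to all formulas. Our translation also shows that, for sentences, one exclusion atom for each quantified relation is enough. We then answer the question in the negative for every $k\geq 1$: on the level of sentences, $\INCs[k]$ is strictly stronger than $\EXC[k]$ and strictly weaker than $(k+1)$-ary dependence logic. Hence the arity fragments of dependence logic, exclusion logic and strict inclusion logic form a single strictly increasing chain. The two separations hold on finite models with a vocabulary of arity $k+1$, even in the presence of built-in relations. Both come from a switching lemma for random restrictions that are tailored to a set covering problem.

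\medskip
\noindent Keywords: exclusion logic, inclusion logic, dependence logic, strict semantics, existential second order logic, constant depth circuits.
\end{abstract}

\section{Introduction}

In \emph{team semantics}, which goes back to Hodges \cite{Hodges}, a formula is evaluated on a set of assignments. This makes it possible to add database dependencies to first order logic as new atoms. \emph{Dependence logic} of V\"a\"an\"anen \cite{Vaananen} and the \emph{inclusion} and \emph{exclusion logics} of Galliani \cite{Galliani} arise in this way. The sentences of dependence logic and of exclusion logic capture existential second order logic, ESO. For inclusion logic the answer depends on the semantics. With lax semantics it is a fixed point logic (\cite{GalHella}), and with \emph{strict semantics} it again captures ESO (\cite{GHK}).

We thus have three logics of the same strength, and they can be compared more closely by bounding the arity of atoms. We denote their $k$-ary fragments by $\DEP[k]$, $\EXC[k]$ and $\INCs[k]$. Durand and Kontinen \cite{DK} proved that the sentences of $\DEP[k+1]$ correspond to the quantification of $k$-ary \emph{functions}. The main theorem of R\"onnholm \cite{Ronnholm} says that the sentences of $\EXC[k]$ correspond to the quantification of $k$-ary \emph{relations}, that is, to $\ESO[k]$. He also translated $\ESO[k]$ into $\INCs[k]$. The fragments of strict inclusion logic with a bounded number of universal quantifiers were characterized by Hannula and Kontinen \cite{HK}, but there the arity of atoms is unrestricted.

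Three matters were left open in \cite{Ronnholm}: the expressive power of $\EXC[k]$ on the level of formulas, whether $\INCs[k]$ is equivalent to $\ESO[k]$, and whether the sentences of $\EXC[k]$ lie properly between $\DEP[k]$ and $\DEP[k+1]$ when $k\geq 2$. We settle all three.

For formulas, we show that $\EXC[k]$ expresses exactly the statements ``there are $k$-ary relations with which every assignment of the team satisfies $\theta$'', where $\theta$ is first order. In particular it defines all downward closed $\ESO[k]$-properties of teams with at most $k$ variables. This is an arity preserving counterpart of the theorem of Kontinen and V\"a\"an\"anen \cite{KV} for dependence logic. For sentences we obtain the main theorem of \cite{Ronnholm} in a sharper form, where the number of exclusion atoms equals the number of relation quantifiers.

Our main result is that, on the level of sentences and for every $k\geq 1$,
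\[
  \DEP[k] \;<\; \EXC[k] \;<\; \INCs[k] \;<\; \DEP[k+1].
\]
The first inequality follows quickly from a theorem of Ajtai \cite{Ajtai}, and our contribution consists of the other two. On the level of formulas, arity fragments can be separated by the dimension method of Hella, Luosto and V\"a\"an\"anen \cite{HLV}. That method counts teams, so it does not apply to sentences. Ajtai's parity argument does apply to sentences, but it is too coarse here. In a model of size $n$, a $k$-ary function carries only $\log n$ times as many bits as a $k$-ary relation, and constant depth circuits can compute parities of that length.

We use a set covering problem instead. With $n^k$ points to cover it is definable in $\INCs[k]$, and we show that a constant depth verifier needs $\Omega(n^k\log\log n)$ guessed bits for it. With $n^k$ sets to choose it is definable in $\DEP[k+1]$, and we show by a cut and paste argument that it is not definable in $\INCs[k]$.

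Several ideas in these proofs come from circuit complexity. We reduce the width of formulas as Furst, Saxe and Sipser \cite{FSS} do. Restrictions with bounded independence go back to Ajtai and Wigderson \cite{AW}. A set of exceptional variables shared by all gates is the idea behind the multi-switching lemmas of \cite{IMP,Hastad}; see \cite{Lyu} for a derandomized version. Showing that a circuit ignores part of a planted solution is the method of Rossman \cite{Rossman}. We also use colour coding \cite{AYZ}. The new ingredient is a random restriction, generated by linear forms over a small prime field, which simplifies circuits but can never create a cover.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:tools} develops the covering problem and its switching lemma. In Section~\ref{sec:exc}, which can be read independently of Section~\ref{sec:tools}, we characterize the formulas of $\EXC[k]$. In Section~\ref{sec:inc} we prove the chain above.

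\section{Preliminaries}\label{sec:prelim}

In this section we recall the logics, list the known results that we use, and fix our conventions for circuits. We write $[n]=\{1,\dots,n\}$.

\subsection{Logics with team semantics}

Formulas are in negation normal form, and variables may be requantified. A \emph{team} $X$ for a model $\M$ with universe $M$ is a set of assignments with a common domain. We write $X(\vec t\,)=\{s(\vec t\,)\mid s\in X\}$. The \emph{strict semantics} is given by the following clauses.
\begin{itemize}[itemsep=0pt]
\item A first order literal is true in $X$ iff every $s\in X$ satisfies it.
\item $\M\vDash_X\psi\wedge\theta$ iff $\M\vDash_X\psi$ and $\M\vDash_X\theta$.
\item $\M\vDash_X\psi\vee\theta$ iff $\M\vDash_Y\psi$ and $\M\vDash_{X\setminus Y}\theta$ for some $Y\subseteq X$.
\item $\M\vDash_X\exists x\,\psi$ iff $\psi$ is true in $\{s[F(s)/x]\mid s\in X\}$ for some $F:X\to M$.
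\item $\M\vDash_X\forall x\,\psi$ iff $\psi$ is true in $\{s[a/x]\mid s\in X,\ a\in M\}$.
\end{itemize}
A sentence is true in $\M$ if it is true in the team $\{\emptyset\}$. First order formulas are \emph{flat}: they are true in a team iff each of its assignments satisfies them.

Let $\vec t$ and $\vec t'$ be $k$-tuples of terms. The $k$-ary \emph{exclusion atom} $\vec t\mid\vec t'$ says that $X(\vec t\,)\cap X(\vec t')=\emptyset$. The $k$-ary \emph{inclusion atom} $\vec t\subseteq\vec t'$ says that $X(\vec t\,)\subseteq X(\vec t')$. The $k$-ary \emph{dependence atom} ${=}(t_1\dots t_{k-1},t_k)$ says that in $X$ the values of $t_1,\dots,t_{k-1}$ determine the value of $t_k$. By adding these atoms, with arity at most $k$, to first order logic we obtain $\EXC[k]$, $\INCs[k]$ and $\DEP[k]$, respectively. By repeating terms we may assume that all atoms are exactly $k$-ary.

For exclusion and dependence logics the strict semantics agrees with the usual lax one. Their formulas are true in the empty team, are closed downwards, and depend only on the values of their free variables (\cite{Galliani,Vaananen}).

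In $\ESO[k]$ one may existentially quantify relations of arity at most $k$. In $\ESOf[k]$ one may also quantify functions of arity at most $k$.

\begin{proposition}\label{prop:known}
The following hold on the level of sentences for all $k\geq 1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\DEP[k+1]\equiv\ESOf[k]$ \textup{(\cite[Theorem 3.3]{DK})}.
\item $\DEP[k]\leq\EXC[k]\equiv\ESO[k]\leq\INCs[k]$, and $\DEP[1]<\EXC[1]$ \textup{(\cite{Ronnholm})}.
\item On finite models, $\ESOf[k]$ cannot express that a $(k+1)$-ary relation has even cardinality \textup{(\cite{Ajtai}; see also \cite{DK})}.
\end{enumerate}
\end{proposition}

\subsection{Circuits}

Our circuits have AND and OR gates of unbounded fan-in, may negate any wire, and may have several outputs. The size of a circuit counts its gates and inputs. A \emph{DNF of width $w$} is a disjunction of \emph{terms}, each a conjunction of at most $w$ literals on distinct Boolean variables.

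We use the standard translation of first order formulas into circuits. Consider a universe of size $n\geq2$ on which each atomic fact is either fixed or given by a Boolean variable. Then the truth values of all subformulas of a first order formula $\theta$, under all assignments, are computed by a circuit of depth $d$ and size at most $n^A$. The constants $d$ and $A$ depend only on $\theta$.

\section{A switching lemma for a covering problem}\label{sec:tools}

In this section we build the tool for both separations. We define a covering problem and a random restriction of it, and then show that the restriction simplifies constant depth circuits with very high probability.

\subsection{The covering problem}

Fix $k\geq 1$ and let $n$ be large. We put
\[
  q:=\lfloor\sqrt{\log_2 n}\rfloor,\qquad r:=\lfloor\tfrac14\log_p n\rfloor,\qquad b:=\lceil 2h\log_q n\rceil,
\]
where $p$ is a prime with $q<p\leq 2q$ and $h\geq 1$ is a constant to be chosen later. Note that $q^{b/h}\geq n^2$ and $q=o(\log_p n)$, and that $p$, $\eu^b$ and $q^{2q}$ are all $n^{o(1)}$.

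Let $U:=[b]\times[q]$. A \emph{word} is the graph of a function $[b]\to[q]$, seen as a subset of $U$. A \emph{cover} is a set of $q$ words whose union is $U$. The words of a cover are necessarily pairwise disjoint.

For $\lambda:U\to\mathbb{F}_p$ and $v\subseteq U$ we write $\lambda(v)=\sum_{u\in v}\lambda(u)$. We call $\lambda$ a \emph{weighting} if $\lambda(U)=0$. A set of words is \emph{independent} if their characteristic vectors, together with that of $U$, are linearly independent over $\mathbb{F}_p$. Under a uniformly random weighting, the weights of independent words are independent and uniform in $\mathbb{F}_p$.

We need a set of words that has few linear dependencies but many covers.

\begin{lemma}\label{lem:words}
For every $h$ and all large $n$ there is a set $V$ of at most $n$ words with the following properties.
\begin{enumerate}[label=\textup{(V\arabic*)},itemsep=0pt]
\item Every set of at most $h$ words of $V$ is independent.
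\item Every set $W$ of at most $q$ words of $V$ has an independent subset of size at least $|W|/2$.
\item Let $\lambda_1,\dots,\lambda_r$ be independent random weightings. With probability at least $1/2$, there are at least $n^{q/3}$ covers whose words belong to $V$ and have weight $0$ under every $\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each word into $V$ independently with probability $\pi:=n^{3/4}q^{-b}\leq n^{-5/4}$. We show that each requirement holds with probability $1-o(1)$. For $|V|\leq n$ this is Markov's inequality.

(V1) The expected number of pairs of distinct words of $V$ with at least $b/h$ common elements is at most $\pi^2q^b\,2^bq^{b-b/h}\leq 2^bn^{-1/2}=o(1)$. Suppose that there is no such pair, and take at most $h$ words of $V$. Each of them has an element that lies in none of the others. Since $h<q$, some element of $U$ lies in none of them. Hence they are independent.

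(V2) If $W$ is a counterexample, then a maximal independent subset of $W$ has some size $i\geq1$, and $W$ contains $i$ further words in the space spanned by this subset and $U$. This space has dimension $i+1\leq q$. It projects injectively onto some $i+1$ coordinates, so it contains at most $2^q$ words. The expected number of such configurations is therefore at most $\sum_{i\geq 1}(n^{3/4}\,2^q\pi)^i=o(1)$.

(V3) Choose $V$ and the weightings together. Let $Z$ be the number of ordered covers as in (V3). An ordered cover is given by $b$ permutations of $[q]$, and its words span a $q$-dimensional space that contains $U$. Hence
\[
  \E Z=(q!)^b\,\pi^q\,p^{-r(q-1)}\geq\bigl(n^{3/4}\eu^{-b}p^{-r}\bigr)^q\geq n^{(1/2-o(1))q}.
\]
For two ordered covers, consider the bipartite graph that joins a word of the first to a word of the second when they intersect. Let $j$ be its number of components. In each component the two covers have the same union, and so the same number of words. If $j=q$, the covers have the same words. Such pairs contribute $q!\,\E Z$ to $\E Z^2$.

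Let $j<q$. A linear combination of the first cover equals one of the second iff the coefficients are constant on the components. So the words of the two covers span a space of dimension $2q-j$. A common word forms a component of its own, and hence there are at most $j-1$ common words. Thus the probability that both covers are counted is at most $(p^r/\pi)^{j-1}$ times the product of the separate probabilities.

Now fix the first cover and choose the second at random. There are at most $q^{2q}$ candidates for the partition into $j$ components. If its classes have $q_1,\dots,q_j$ words from each cover, then each of the $b$ permutations respects it with probability
\[
  \frac{q_1!\cdots q_j!}{q!}\leq\frac{(q-j+1)!}{q!}\leq (q!)^{-(j-1)/q}\leq(\eu/q)^{j-1}.
\]
Therefore
\[
  \frac{\E Z^2}{(\E Z)^2}\leq 1+q^{2q}\sum_{j\geq 2}\bigl(p^r\eu^bn^{-3/4}\bigr)^{j-1}+\frac{q!}{\E Z}=1+o(1).
\]
By Chebyshev's inequality $Z/q!\geq n^{q/3}$ with probability $1-o(1)$. By Markov's inequality, $V$ then satisfies (V3) with probability $1-o(1)$.
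\end{proof}

We fix such a set $V$. We take $N$ copies of it, called \emph{blocks}, where $\sqrt n\leq N\leq n^k$, and we write $m:=qN$.

\begin{definition}
A \emph{bit} is a pair $(g,v)$, where $g$ is a block and $v\in V$. An \emph{input} $\xi$ gives each bit the value $0$ or $1$. We put $\cov(\xi)=1$ if for every block $g$ there is a cover $S_g\subseteq V$ such that $\xi(g,v)=1$ for all $v\in S_g$. Otherwise $\cov(\xi)=0$.
\end{definition}

Within a given block we identify a bit with its word. We say that a statement holds \emph{for large $h$} if there is $h_0$ such that, for each fixed $h\geq h_0$, it holds for all sufficiently large $n$. The constants named $c$ and $\sigma$ below never depend on $h$.

\subsection{The random restriction}

At the start all bits are \emph{live}. We then perform $r$ rounds. In each round, each block independently draws a random weighting $\lambda$ and treats each of its live bits $v$ as follows.
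\begin{itemize}[itemsep=0pt]
\item If $\lambda(v)=0$, the bit stays live.
\item If $\lambda(v)=1$, the bit is given a value by an independent fair coin.
\item Otherwise the bit is given the value $0$.
\end{itemize}
Let $\rho$ be the resulting partial input. Finally, each block picks one of its covers of live bits uniformly at random, if it has any. Let $S$ be the set of the bits so picked. The input $\xi_S$ extends $\rho$ by giving the value $1$ to the bits of $S$ and the value $0$ to the other live bits. A set of bits that consists of one live cover from each block is called a \emph{solution} for $\rho$. It has $m$ bits.

The restriction $\rho$ gives the value $1$ to many bits, but these are of no use for covering.

\begin{lemma}\label{lem:useless}
Let $\xi$ be any input that extends $\rho$. If all bits of a cover in some block have the value $1$ in $\xi$, then all of them are live in $\rho$.
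\end{lemma}

\begin{proof}
Otherwise consider the first round in which one of them is given a value. In that round each of the $q$ words has weight $0$ or $1$, and at least one has weight $1$. As $q<p$, the sum of the weights is not zero. But this sum is $\lambda(U)=0$.
\end{proof}

\subsection{Simplifying circuits}

In the next two lemmas some initial rounds have already been performed, enough rounds remain, and probabilities are conditional on the past. The first lemma says that after one more round each DNF is either true or has a small set of bits that meets all of its longest terms, apart from exceptions that are common to all the DNFs.

\begin{lemma}\label{lem:wide}
Let $A,w\geq 1$ and $0<\delta,\eta<1$. There is $c>0$ such that the following holds for large $h$. Let $\mathcal{D}$ be a set of at most $n^A$ DNFs of width $w$ in the live bits. With probability at least $1-n^{-cN}$ over the next round, there are
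\begin{itemize}[itemsep=0pt]
\item a set $B$ of at most $\eta N$ blocks,
\item a set $Z$ with at most $n^\delta$ bits in each block, and
\item for each $F\in\mathcal{D}$, a set $H_F$ of at most $n^\delta$ bits,
\end{itemize}
such that for each $F\in\mathcal{D}$, either the round satisfies a term of $F$, or every term of $F$ with $w$ bits has a bit in $H_F$, in $Z$ or in a block of $B$.
\end{lemma}

\begin{proof}
We only consider terms with exactly $w$ bits. Terms are \emph{disjoint} if they share no bit. Let $K:=\lceil n^{\delta/2}\rceil$ and $\nu:=\lfloor\eta N/w\rfloor$.

Start with $Z=\emptyset$, and call a block \emph{full} if it contains at least $K$ bits of $Z$. We repeat the following step at most $\nu$ times. Look for $F\in\mathcal{D}$ that has no term satisfied by the round, but has $K$ disjoint terms that avoid $Z$ and the full blocks. Select the first such family of $K$ terms of $F$, in some fixed order, and add its bits to $Z$. No block ever contains more than $(w+1)K\leq n^\delta$ bits of $Z$.

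Suppose that the search fails before $\nu$ steps are completed. Let $B$ be the set of full blocks, so that $|B|\leq w\nu\leq\eta N$. If $F$ has no satisfied term, let $H_F$ consist of the bits of a maximal family of disjoint terms of $F$ that avoid $Z$ and $B$. Then $|H_F|<wK$, and these sets are as required.

Suppose that all $\nu$ steps are completed. Then the selected terms form a family $\mathcal{T}$ of $\nu K$ disjoint terms, none of which is satisfied, and each block meets at most $(w+1)K$ of them. This family is determined by the sequence of the chosen DNFs, so there are at most $n^{A\nu}$ possibilities for it. By the following claim, the probability of this case is at most $n^{-\nu}\leq n^{-\eta N/(2w)}$.

\begin{claim}
Let $\mathcal{T}$ be a fixed family of $\nu K$ disjoint terms such that each block meets at most $(w+1)K$ of them. The probability that the round satisfies none of them is at most $n^{-(A+1)\nu}$.
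\end{claim}

Order the blocks, and split each term into its first, second, \dots\ \emph{part} according to the blocks that it meets. Let $\mu:=(2p)^{-w}=n^{-o(1)}$. For a set $B'$ of blocks, $j\leq w$ and a block $g$, let $\mathcal{T}(B',j,g)$ consist of those terms of $\mathcal{T}$ that avoid $B'$, have their $j$-th part in $g$, and have their earlier parts satisfied. We call $g$ \emph{bad for $(B',j)$} if this set has at least $\sqrt K$ terms and the $j$-th part is satisfied in less than a $\mu/2$ fraction of them.

Choose an integer $t$ with $\delta t\geq 10w(w+1)(A+2)$ and let $h\geq 2tw$. Condition on the outcome of the round in the blocks before $g$. This determines $\mathcal{T}(B',j,g)$. By (V1), the $j$-th parts of its terms are satisfied $2t$-wise independently, each with probability at least $\mu$. A sum of $2t$-wise independent indicators with mean $\Lambda\geq1$ has $2t$-th central moment $O_t(\Lambda^t)$. Hence $g$ is bad with conditional probability $O_t((\mu\sqrt K)^{-t})\leq n^{-\delta t/5}$.

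Let $\beta:=\nu/(2w(w+1))$. Whether $g$ is bad depends only on the blocks up to $g$, so the conditional bounds multiply. The probability that some pair $(B',j)$ has at least $\beta$ bad blocks is thus at most
\[
  w\,2^N\,2^N\,n^{-\delta t\beta/5}\leq w\,4^Nn^{-(A+2)\nu}\leq n^{-(A+1)\nu}.
\]

It remains to find a satisfied term when every pair has fewer than $\beta$ bad blocks. Put $B_w:=\emptyset$, and obtain $B_{j-1}$ from $B_j$ by adding the blocks that are bad for $(B_j,j)$. Let $a_j$ be the number of terms of $\mathcal{T}$ that avoid $B_j$ and in which all parts of index at most $j$ are satisfied. Since $|B_0|\leq w\beta$, we have
\[
  a_0\geq\nu K-w\beta(w+1)K=\nu K/2.
\]
A term counted in $a_{j-1}$ either has no $j$-th part, and is then counted in $a_j$, or belongs to $\mathcal{T}(B_j,j,g)$ for a block $g$ that is not bad for $(B_j,j)$. Those of these sets that have fewer than $\sqrt K$ terms contain at most $N\sqrt K$ terms in total. Hence $a_j\geq\frac\mu2(a_{j-1}-N\sqrt K)$. It follows that $a_w\geq(\mu/2)^w\nu K/2-wN\sqrt K>0$, and so some term is satisfied.
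\end{proof}

The second lemma reduces small sets of bits to constant size.

\begin{lemma}\label{lem:narrow}
Let $A\geq 1$ and $0<\delta,\eta<1$. There are $\sigma$ and $c>0$ such that the following holds for large $h$. Let $\mathcal{H}$ be a family of at most $n^A$ sets, each of at most $n^\delta$ live bits. With probability at least $1-n^{-cm}$, after $\lceil 4\delta\log_p n\rceil$ further rounds there are a set $B$ of at most $\eta N$ blocks and a set $Y$ of at most $\eta m$ bits such that each $H\in\mathcal{H}$ has fewer than $\sigma$ live bits outside $Y$ and the blocks of $B$.
\end{lemma}

\begin{proof}
Let $\sigma:=\lceil 2A/\delta\rceil$ and $\nu:=\lfloor\eta m/(2\sigma)\rfloor$. After the rounds, start with $Y=\emptyset$ and call a block \emph{full} if it contains at least $q/2$ bits of $Y$. As long as some $H\in\mathcal{H}$ has $\sigma$ live bits outside $Y$ and the full blocks, add $\sigma$ such bits to $Y$. If this ends in fewer than $\nu$ steps, then $|Y|\leq\eta m/2$, and we can take the full blocks as $B$.

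Otherwise, after $\nu$ steps $Y$ has $\sigma\nu$ live bits, at most $q/2+\sigma\leq q$ in each block. There are at most $(n^An^{\delta\sigma})^\nu\leq n^{3\delta\sigma\nu/2}$ candidates for this set. By (V2), a given candidate stays live with probability at most $(n^{-4\delta})^{\sigma\nu/2}$. So this case has probability at most $n^{-\delta\sigma\nu/2}\leq n^{-\delta\eta m/8}$.
\end{proof}

\begin{definition}\label{def:reduced}
Let $(\rho,S)$ be an outcome of the whole process. Given a set $B$ of blocks and a set $Y$ of bits, a bit is \emph{free} if it is live in $\rho$ and lies neither in $Y$ nor in a block of $B$. A circuit is \emph{$(\eta,\sigma)$-reduced} by $(\rho,S)$ if there are $B$ and $Y$, with $|B|\leq\eta N$ and $|Y|\leq\eta m$, such that each output depends on at most $\sigma$ bits once all non-free bits are fixed as in $\xi_S$.
\end{definition}

We can now prove the switching lemma.

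\begin{theorem}\label{thm:switch}
Let $d,A\geq 1$ and $0<\eta<1$. There are $\sigma$ and $c>0$ such that, for large $h$, every circuit of depth $d$ and size at most $n^A$ is $(\eta,\sigma)$-reduced with probability at least $1-n^{-cm}$.
\end{theorem}

\begin{proof}
Call a function \emph{$(a,w)$-simple} if it is a Boolean combination of at most $a$ bits and at most $a$ DNFs of width $w$. The theorem is the case $a=1$, $w=0$, $\gamma=1/5$ of the following claim.

\begin{claim}
For all $d,w\geq0$, $a,A\geq1$ and $0<\gamma,\eta<1$ there are $\sigma$ and $c>0$ such that the following holds for large $h$. Suppose that at least $\gamma\log_p n$ rounds remain. Let $C$ be a circuit of depth $d$ and size at most $n^A$ whose inputs are $(a,w)$-simple functions of the live bits. Then $C$ is $(\eta,\sigma)$-reduced with conditional probability at least $1-n^{-cm}$.
\end{claim}

We use induction on $(d,w)$ in the lexicographic order. If $w=0$, each input of $C$ depends on at most $a$ bits. For $d=0$ we can then take $\sigma=a$. For $d>0$, each input and each gate of depth one is a DNF of width $a$ or the negation of one. We take all of these as new inputs and apply the case $(d-1,a)$.

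Let $w\geq1$ and $\delta:=\gamma/16$. At most $n^{A+1}$ DNFs occur in the inputs of $C$. In each of the next $q$ rounds we apply Lemma~\ref{lem:wide}, with $\eta/4$, to these DNFs as restricted so far, and we stop at the first round for which its conclusion holds. The probability that all $q$ attempts fail is at most $(n^{-c_1N})^q=n^{-c_1m}$, where $c_1$ is the constant of that lemma.

Next we apply Lemma~\ref{lem:narrow}, with $\eta/4$, to the live parts of the sets $H_F$ and of the intersections of $Z$ with the blocks. These are at most $n^{A+1}+n^k$ sets. Let $\sigma_2$ and $c_2$ be the constants of that lemma, and suppose that its conclusion holds. Let $B$ be the union of the two sets of blocks that we have obtained. Enlarge the set $Y$ by the live bits of $Z$ outside the blocks of $B$. Then
\[
  |B|\leq\eta N/2\qquad\text{and}\qquad|Y|\leq\eta m/4+\sigma_2N\leq\eta m/2.
\]
We have used at most $q+\lceil\frac\gamma4\log_p n\rceil\leq\frac\gamma2\log_p n$ rounds.

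Give any values to the live bits in $Y$ and in the blocks of $B$. Each DNF $F$ is now either constant, or all of its remaining terms with $w$ bits meet the fewer than $\sigma_2$ bits of $H_F$ that have no value yet. By branching on these bits, we can write $F$ as a Boolean combination of them and of at most $2^{\sigma_2}$ DNFs of width $w-1$. So the inputs of $C$ have become $(a',w-1)$-simple, where $a'$ depends only on $a$ and $\sigma_2$. Let $\sigma$ and $c_3$ be given by the case $(d,w-1)$ for $a'$, $A$, $\gamma/2$ and $\eta/2$.

Condition on all later random choices in the blocks of $B$, and substitute the resulting values of $\xi_S$ for the bits of these blocks. The at most $2^m$ ways to give values to the rest of $Y$ yield at most $2^m$ circuits. They do not involve the blocks of $B$, so whether they are reduced is independent of the choices on which we conditioned. Hence all of them are $(\eta/2,\sigma)$-reduced, except with probability at most $2^mn^{-c_3m}$. One of them uses the values of $\xi_S$ on $Y$. Adding $B$ and $Y$ to its exceptional sets shows that $C$ is $(\eta,\sigma)$-reduced. The total probability of failure is at most $n^{-c_1m}+n^{-c_2m}+2^mn^{-c_3m}\leq n^{-cm}$, where $c:=\frac12\min(c_1,c_2,c_3)$.
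\end{proof}

The error is so small that exponentially many circuits can be treated at once.

\begin{corollary}\label{cor:many}
Let $d,A\geq1$ and $0<\eta<1$. There are $\sigma\geq 1$ and $c>0$ such that the following holds for large $h$. For any collection of at most $n^{cm}$ circuits of depth $d$ and size at most $n^A$, there is a restriction $\rho$ with at least $\frac12n^{m/3}$ solutions $S$ such that $(\rho,S)$ makes each of these circuits $(\eta,\sigma)$-reduced.
\end{corollary}

\begin{proof}
Let $2c$ be the constant of Theorem~\ref{thm:switch}. Some circuit fails to be reduced with probability at most $n^{-cm}\leq 2^{-N-1}$. By (V3), $\rho$ has at least $n^{m/3}$ solutions with probability at least $2^{-N}$. So for some such $\rho$ the conditional probability of failure is at most $1/2$. Given $\rho$, the set $S$ is a uniformly random solution.
\end{proof}

\section{The expressive power of $\EXC[k]$ on the level of formulas}\label{sec:exc}

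Let $\theta$ be a first order formula that may contain new $k$-ary relation symbols $\vec P=P_1,\dots,P_l$. We write $\M\vDash_X\exists\vec P\,\theta$ if these symbols can be interpreted so that every $s\in X$ satisfies $\theta$. A relation is \emph{proper} if it is neither $\emptyset$ nor $M^k$. We write $\exists^*\vec P\,\theta$ when the interpretations are required to be proper.

As in \cite{Ronnholm}, we represent a relation and its complement by the values of two tuples of variables. There these tuples are quantified first, and their values have to be protected whenever the team is split. We quantify them last. Each assignment announces the truth values that it needs, and all the announcements about $P_i$ are then checked by one exclusion atom.

\begin{theorem}\label{thm:formulas}
Let $k,l\geq1$. On models with at least two elements, the $\EXC[k]$-formulas with at most $l$ occurrences of exclusion atoms define the same properties of teams as the expressions $\exists^*P_1\dots P_l\,\theta$.
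\end{theorem}

\begin{proof}
The first direction is the translation of \cite{RonnholmINEX}. Let the atom occurrences of $\varphi$ be $\vec t_i\mid\vec t'_i$, and obtain $\theta$ by replacing the $i$-th of them with $P_i\vec t_i\wedge\neg P_i\vec t'_i$. The atom is true in a team iff its replacement is true there for some $P_i$. This $P_i$ is automatically proper if the team is nonempty, and it is arbitrary otherwise. Since each $P_i$ belongs to a single occurrence, induction on $\varphi$ shows that $\varphi$ is equivalent to $\exists^*\vec P\,\theta$. In the same way, $\varphi$ is equivalent to $\exists\vec P\,\theta$ on all models.

For the other direction, write $\theta$ in prenex form $\vec Q\vec y\,\theta_0$. Let $P_{i(j)}\vec t_j$, for $j\leq e$, be the atomic subformulas of $\theta_0$ that contain a new symbol. Obtain $\theta_1$ from $\theta_0$ by replacing the $j$-th of them with $z_j=z'_j$. With fresh variables $z_j,z'_j$ and fresh $k$-tuples $\vec w,\vec u_i,\vec v_i$ we define
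\[
  \varphi:=\vec Q\vec y\;\exists\vec z\,\exists\vec z\,'\,\forall\vec w\,\exists\vec u_1\exists\vec v_1\dots\exists\vec u_l\exists\vec v_l\,\Bigl(\alpha\wedge\bigwedge_{i\leq l}\vec u_i\mid\vec v_i\Bigr),
\]
where $\alpha$ is the negation normal form of the first order formula
\[
  \theta_1\wedge\bigwedge_{i\leq l}(\vec w=\vec u_i\vee\vec w=\vec v_i)\wedge\bigwedge_{j\leq e}\bigl(\vec w=\vec t_j\rightarrow(z_j=z'_j\leftrightarrow\vec w=\vec u_{i(j)})\bigr).
\]
Both $\varphi$ and $\exists^*\vec P\,\theta$ hold in the empty team, so let $X\neq\emptyset$.

Suppose that $\theta$ holds in $X$ with proper relations $\vec P$. We evaluate $\vec Q\vec y$ as for $\theta$, and we make $z_j=z'_j$ true exactly when $P_{i(j)}\vec t_j$ is true. If the value of $\vec w$ is in $P_i$, we give it to $\vec u_i$ and give $\vec v_i$ a value outside $P_i$. Otherwise we give it to $\vec v_i$ and give $\vec u_i$ a value in $P_i$. Then $\alpha$ and all the exclusion atoms are true.

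Suppose then that $\M\vDash_X\varphi$. Let $X_1$ be the team just before the quantification of $\vec w$, and let $X_2$ be the final team. Put $P_i:=X_2(\vec u_i)$. This relation is nonempty and disjoint from the nonempty relation $X_2(\vec v_i)$, so it is proper. Let $s\in X_1$ and $j\leq e$, and take the extension of $s$ in $X_2$ in which $\vec w$ has the value $s(\vec t_j)$. By $\alpha$, this value belongs to $X_2(\vec u_{i(j)})$ if $s(z_j)=s(z'_j)$, and to $X_2(\vec v_{i(j)})$ otherwise. Thus $s$ satisfies $z_j=z'_j$ iff it satisfies $P_{i(j)}\vec t_j$. Since $s$ satisfies $\theta_1$, it satisfies $\theta_0$. The same choices for $\vec Q\vec y$ therefore make $\theta$ true in $X$.
\end{proof}

\begin{corollary}\label{cor:formulas}
The following hold over all models, for every $k\geq1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The formulas of $\EXC[k]$ define the same properties of teams as the expressions $\exists\vec P\,\theta$ with $k$-ary symbols $\vec P$.
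\item The $\EXC[k]$-sentences with at most $l$ occurrences of exclusion atoms capture the $\ESO[k]$-sentences with at most $l$ relation quantifiers.
\item Let $1\leq j\leq k$, and let $\mathcal{K}$ be a class of pairs $(\M,R)$ with $R\subseteq M^j$. There is an $\EXC[k]$-formula $\varphi(x_1,\dots,x_j)$ such that
\[
  \M\vDash_X\varphi\quad\text{iff}\quad(\M,X(\vec x))\in\mathcal{K}
\]
if and only if $\mathcal{K}$ is $\ESO[k]$-definable, is closed under shrinking $R$, and contains all pairs $(\M,\emptyset)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), the translation from $\EXC[k]$ was given above. For the converse we must remove the restrictions of Theorem~\ref{thm:formulas}. If $|M|\geq2$, every $k$-ary relation has the form $(Q_1\cap Q_2)\cup(Q_3\cap Q_4)$ with proper $Q_i$, and this suffices for (a). For (b), we replace the first order part of the sentence by the disjunction of the $3^l$ sentences in which each $P_i$ is kept, read as empty, or read as full. In a model with one element a team has at most one assignment. There $\exists\vec P\,\theta$ is equivalent to a first order formula $\chi$, namely the disjunction over the empty and full readings. If $\gamma$ says that $|M|=1$ and $\varphi$ works for larger models, then $(\gamma\wedge\chi)\vee(\neg\gamma\wedge\varphi)$ works for all models and has no additional exclusion atoms.

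In (c), the conditions are necessary by (a). Conversely, suppose that they hold and that $\exists\vec P\,\delta(R,\vec P)$ defines $\mathcal{K}$. Then $(\M,X(\vec x))\in\mathcal{K}$ iff $\M\vDash_X\exists R'\,\exists\vec P\,(R'\vec x\wedge\delta(R',\vec P))$. We pad all the quantified relations to arity $k$ and apply (a).
\end{proof}

\begin{remark}
The bound $j\leq k$ in (c) is optimal, by the counting argument of \cite{HLV}. In a model of size $n$, part (a) shows that an $\EXC[k]$-formula has only $2^{O(n^k)}$ maximal satisfying teams on its free variables. The first order definable property ${=}(x_1\dots x_k,y)$ has $n^{n^k}$ of them.
\end{remark}

\section{The expressive power of $k$-ary inclusion logic with strict semantics}\label{sec:inc}

In this section we place $\INCs[k]$ strictly between $\EXC[k]$ and $\DEP[k+1]$. Both separations use finite models with a $(k+1)$-ary relation $R$ and binary relations $G$ and $I$. Below, $\vec x$ is a tuple of $k-1$ variables.

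\subsection{Separating $\INCs[k]$ from $\EXC[k]$}

With strict semantics an existential quantifier lets each assignment choose just one set. An inclusion atom can then demand that the chosen sets cover everything.

\begin{theorem}\label{thm:lower}
Let $k\geq1$. On finite models, the $\INCs[k]$-sentence
\[
  \varphi_k:=\forall\vec x\,\forall z\,\exists v\,\forall y\,\exists y'\,\Bigl(\vec xy\subseteq\vec xy'\wedge\bigl((\forall u\,\neg Guy')\vee(R\vec xzv\wedge Gzy'\wedge Ivy')\bigr)\Bigr)
\]
is not equivalent to any sentence of $\ESO[k]$, and hence to none of $\EXC[k]$.
\end{theorem}

\begin{proof}
Let $M:=[n]$ and $t:=\lfloor(n-1)/(bq)\rfloor$, and let $M^{k-1}\times[t]$ be the set of blocks. Then $m\geq n^k/(2b)$. We identify each of the sets $V$, $[t]\times[q]$ and $[t]\times U$ with a subset of $M$. These subsets may overlap, and the last one is not all of $M$. For an input $\xi$ we define a model $\M_\xi$ by
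\begin{align*}
  R&:=\{(\vec a,(i,j),v)\mid \xi((\vec a,i),v)=1,\ j\in[q]\},\\
  G&:=\{((i,j),(i,u))\mid i\in[t],\ j\in[q],\ u\in U\},\\
  I&:=\{(v,(i,u))\mid v\in V,\ i\in[t],\ u\in v\}.
\end{align*}

We first show that $\M_\xi\vDash\varphi_k$ iff $\cov(\xi)=1$. Suppose that $\varphi_k$ is true. The value of $v$ is then given by a function $F$ of the values of $\vec x$ and $z$. By the inclusion atom, each tuple $(\vec a,(i,u))$ is a value of $\vec xy'$. By the first order conjunct, there is then $j\in[q]$ such that $F(\vec a,(i,j))$ is a word that contains $u$ and has the value $1$ in the block $(\vec a,i)$. Hence $\cov(\xi)=1$. Conversely, let $F(\vec a,(i,1)),\dots,F(\vec a,(i,q))$ list a cover with value $1$ in the block $(\vec a,i)$. We give $y'$ the value of $y$ when this satisfies the first order conjunct, and a value outside $[t]\times U$ otherwise. Then $\vec xy'$ takes all values in $M^k$, and $\varphi_k$ is true.

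Suppose now that $\varphi_k$ is equivalent to an $\ESO[k]$-sentence with $l$ relation quantifiers. Then $\cov$ is a disjunction of at most $2^{ln^k}$ circuits of depth $d$ and size at most $n^A$, where $d$ and $A$ depend only on that sentence. Take $\sigma$ and $c$ from Corollary~\ref{cor:many} with $\eta=1/4$, and fix a large $h$. Since $b=O(\log n/\log\log n)$, we have
\[
  n^{cm}=2^{\Omega(n^k\log\log n)}\geq 2^{ln^k}
\]
for large $n$. So there are $\rho$ and a solution $S$ that reduce all these circuits. As $\cov(\xi_S)=1$, one of them accepts $\xi_S$. For this circuit at least $m-2\eta m>\sigma$ bits of $S$ are free. Hence we can change one of them to $0$ so that the circuit still accepts. The block of this bit then has only $q-1$ live bits with the value $1$. By Lemma~\ref{lem:useless}, $\cov$ is $0$ on the changed input, which is a contradiction.
\end{proof}

\subsection{Translation from $\INCs[k]$ to $\DEP[k+1]$}

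For the upper bound we use the semantic game of inclusion logic (cf.\ \cite{Galliani}). The point is that a $k$-ary inclusion atom needs only one witnessing play for each $k$-tuple. The rest of a strategy can be described in first order logic.

Let $\varphi$ be an $\INCs[k]$-sentence whose occurrences of inclusion atoms are $\alpha_i=(\vec t_i\subseteq\vec t'_i)$ for $i\leq l$. A \emph{position} is a pair $(\psi,s)$, where $\psi$ is an occurrence of a subformula of $\varphi$ and $s$ is an assignment to the variables quantified above it. The \emph{root} is $(\varphi,\emptyset)$. A \emph{move} goes from a conjunction or disjunction to one of its two parts with the same assignment, or from $(Qx\,\psi,s)$ to some $(\psi,s[a/x])$. Positions at $\vee$ and $\exists$ are \emph{existential}, and those at $\wedge$ and $\forall$ are \emph{universal}.

A \emph{strategy} chooses one move at each existential position. The positions reached from the root by the chosen moves and by all universal moves give a team $X_\psi$ for each occurrence $\psi$. By the clauses of strict semantics, $\M\vDash\varphi$ iff for some strategy every literal and every inclusion atom $\psi$ is true in $X_\psi$.

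\begin{definition}
Let $P_1,\dots,P_l\subseteq M^k$. A position $(\psi,s)$ is \emph{safe} if $s$ satisfies the first order formula obtained from $\psi$ by replacing each $\alpha_i$ with $P_i\vec t_i$. A \emph{target} is a pair $(i,\vec a)$ with $\vec a\in P_i$. It is \emph{served} by the positions $(\alpha_i,s)$ with $s(\vec t'_i)=\vec a$. A \emph{certificate} for $\vec P$ is a tree of distinct positions, starting at the root and with moves as edges, such that all nodes are safe, each existential node has at most one child, and each target is served by a node.
\end{definition}

\begin{lemma}\label{lem:cert}
$\M\vDash\varphi$ iff some $\vec P$ has a certificate. In that case there is a certificate that consists of the root and one path for each target.
\end{lemma}

\begin{proof}
Take a strategy that witnesses $\M\vDash\varphi$, and put $P_i:=X_{\alpha_i}(\vec t'_i)$. All reached positions are safe, by induction from the atoms upwards. A spanning tree of the reached positions, directed away from the root, is thus a certificate. We may prune it to one path for each target.

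Conversely, take a certificate. At each safe existential position some move leads to a safe position. We extend the choices of the certificate to a strategy that always makes such moves. All moves from a safe universal position lead to safe positions, so all reached positions are safe. Moreover, all nodes of the certificate are reached. Hence the literals are true in their teams, and $X_{\alpha_i}(\vec t_i)\subseteq P_i\subseteq X_{\alpha_i}(\vec t'_i)$ for each $i$.
\end{proof}

\begin{theorem}\label{thm:upper}
On the level of sentences, $\INCs[k]\leq\DEP[k+1]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(a) it suffices to translate $\varphi$ into $\ESOf[k]$. We quantify the relations $\vec P$ and, for each $i$ and each quantifier above $\alpha_i$, a $k$-ary function. The values of these functions at $\vec a$ describe a path from the root to a position $(\alpha_i,s)$. A first order sentence can now say that
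\begin{itemize}[itemsep=0pt]
\item the root is safe,
\item the path of each target consists of safe positions and ends in a position that serves the target, and
\item if the paths of two targets pass through the same existential position, they leave it by the same move.
\end{itemize}
A certificate provides such paths. Conversely, a spanning tree of the union of the root and such paths is a certificate. The theorem now follows from Lemma~\ref{lem:cert}.
\end{proof}

\subsection{Separating $\DEP[k+1]$ from $\INCs[k]$}

We now take so many blocks that a solution has about $n^k$ bits. A $k$-ary function can still list a solution. A certificate, however, falls apart into small pieces that interact only through the targets. We will combine pieces of two certificates into a certificate for an input that has no cover.

\begin{theorem}\label{thm:strictupper}
Let $k\geq1$. On finite models, the $\ESOf[k]$-sentence
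\begin{align*}
  \Phi_k:=\exists f\,\forall\vec x\,\forall y\,\forall u\,\Bigl(&(\exists z\,Gzy\wedge\exists v\,Ivu)\\
  &\rightarrow\exists z\,\bigl(Gzy\wedge R(\vec x,z,f(\vec x,z))\wedge I(f(\vec x,z),u)\bigr)\Bigr)
\end{align*}
is not equivalent to any sentence of $\INCs[k]$.
\end{theorem}

\begin{proof}
Let $M:=[n]$ and $t:=\lfloor n/q\rfloor$, and let $M^{k-1}\times[t]$ be the set of blocks. Then $n^k/2\leq m\leq n^k$. We identify each of $V$, $U$, $[t]$ and $[t]\times[q]$ with a subset of $M$. The model $\mathcal{N}_\xi$ has $R$ as in the proof of Theorem~\ref{thm:lower}, and
\[
  G:=\{((i,j),i)\mid i\in[t],\ j\in[q]\},\qquad I:=\{(v,u)\mid v\in V,\ u\in v\}.
\]
By (V3) every element of $U$ lies in a word of $V$. So $\Phi_k$ says that in each block at most $q$ words with the value $1$ have the union $U$. That is, $\mathcal{N}_\xi\vDash\Phi_k$ iff $\cov(\xi)=1$.

Suppose that an $\INCs[k]$-sentence $\varphi$ is equivalent to $\Phi_k$. The positions, the moves and the serving of targets do not depend on $\xi$. There are positive integers $d,A,D,\kappa$, depending only on $\varphi$, with the following properties. There are at most $n^A$ positions, and a path has at most $D$ of them. The pruned certificates of Lemma~\ref{lem:cert} have at most $\kappa m$ nodes. For each of the $2^{O(m)}$ choices of $\vec P$, a circuit $C_{\vec P}$ of depth $d$ and size at most $n^A$ computes from $\xi$ which positions are safe.

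Let $\eta:=1/20$ and take $\sigma$ from Corollary~\ref{cor:many}. Choose an integer $\Delta\geq(\sigma+3A)D\kappa/\eta$, and then fix a large $h\geq 2\sigma D\Delta^2$. For large $n$ we obtain a restriction $\rho$ with at least $\frac12n^{m/3}$ solutions that reduce all the circuits $C_{\vec P}$. We consider only these solutions. For each of them, say $S$, fix relations $\vec P$ and a certificate $T$ in $\mathcal{N}_{\xi_S}$ with at most $\kappa m$ nodes. Fix also sets $B$ and $Y$ for $C_{\vec P}$ as in Definition~\ref{def:reduced}.

\medskip
\noindent\emph{Cutting the certificate.}
A node of $T$ is \emph{heavy} if its subtree has more than $\Delta$ leaves. The heavy nodes form an initial subtree $T_0$, possibly empty, with at most $D\kappa m/\Delta$ nodes. The rest of $T$ splits into maximal subtrees, which we call \emph{twigs}. Each twig has at most $D\Delta$ nodes. The only child of a heavy existential node is heavy, so twigs are attached to $T_0$ at universal nodes only.

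Once the non-free bits are fixed, the safety of a node depends on at most $\sigma$ bits. We add to $Y$ the bits on which a heavy node depends, and the bits on which more than $\Delta$ nodes of $T$ depend. By the choice of $\Delta$, we still have $|Y|\leq3\eta m$. From now on, freeness refers to this larger set $Y$. Let $J(o)$ be the set of free bits on which the safety of the position $o$ depends when the non-free bits are fixed as in $\xi_S$. Then $J(o)=\emptyset$ for $o\in T_0$.

A twig \emph{uses} a bit if the bit belongs to $S\cap J(o)$ for some node $o$ of the twig. A twig uses at most $\sigma D\Delta$ bits, and at most $q\Delta$ twigs use bits of any given block. Hence we can colour the twigs greedily with $\nu:=\sigma D\Delta^2q$ colours so that twigs which use bits of a common block have different colours.

\medskip
\noindent\emph{Finding two similar solutions.}
Let $\chi$ be a function from all positions to $[\nu]$, and let $\Omega$ be a set of bits. We say that $S$ \emph{fits} $(\chi,\Omega)$ if
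\begin{itemize}[itemsep=0pt]
\item $\chi$ gives each node of each twig of $T$ the colour of that twig, and
\item $S\subseteq\Omega$, and $J(o)\cap\Omega\subseteq S$ for every node $o$ of $T$.
\end{itemize}
A given solution fits a uniformly random pair with probability at least $\nu^{-\kappa m}2^{-(1+\sigma\kappa)m}=n^{-o(m)}$. So we can fix a pair that is fitted by at least $n^{(1/3-o(1))m}$ solutions.

The \emph{record} of $S$ consists of $\vec P$, $T_0$, $B$, $Y$, the non-free bits of $S$ and, for each target, the colour of a twig that serves it. (A node that serves a target is a leaf, so it lies in a twig.) We count the records. Listing each heavy node with its parent shows that there are at most $n^{3AD\kappa m/\Delta}\leq n^{\eta m}$ choices for $T_0$. As there are at most $nN$ bits, there are at most $(\eu nN/(3\eta m))^{3\eta m}\leq n^{3\eta m}$ choices for $Y$. Given $B$, there are at most $n^{\eta m}$ choices for the bits of $S$ in its blocks. For $\vec P$, $B$, $S\cap Y$ and the colours there are $\nu^{O(m)}=n^{o(m)}$ choices. So there are at most $n^{(1/4+o(1))m}$ records.

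Hence there are two different solutions $S$ and $S'$, with certificates $T$ and $T'$, that fit $(\chi,\Omega)$ and have the same record. In particular they have the same free bits, the inputs $\xi_S$ and $\xi_{S'}$ agree on all other bits, and the sets $J(o)$ are the same for both.

\medskip
\noindent\emph{Pasting.}
Pick a bit $x\in S\setminus S'$. It is free. Let $\Gamma$ be the set of colours of the twigs of $T$ that use $x$, so that $|\Gamma|\leq\Delta$. Let $T''$ consist of $T_0$, the twigs of $T$ whose colour is not in $\Gamma$, and the twigs of $T'$ whose colour is in $\Gamma$. Let $W\subseteq S'$ be the set of bits used by the latter twigs. Let $\zeta$ be the extension of $\rho$ in which the live bits with the value $1$ are exactly those of $(S\setminus\{x\})\cup W$.

\begin{claim}
$T''$ is a certificate for $\vec P$ in $\mathcal{N}_\zeta$.
\end{claim}

The twigs taken from $T$ and from $T'$ share no position, because $\chi$ separates them. They are disjoint from $T_0$ and attached to it at universal nodes. So $T''$ is a tree of distinct positions in which existential nodes have at most one child. (If $T_0$ is empty, then $T$ and $T'$ are single twigs of the same colour, and $T''$ is one of them.) Each target is served in a twig of its recorded colour both in $T$ and in $T'$, and hence it is served in $T''$.

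It remains to check safety. The input $\zeta$ agrees with $\xi_S$ and $\xi_{S'}$ on the non-free bits, so the nodes of $T_0$ are safe. Let $o$ be a node of a twig taken from $T$, and let $y\in J(o)$. If $y\in S$, then $y\neq x$ by the choice of $\Gamma$, and $\zeta(y)=1$. If $y\notin S$, then $y\notin\Omega\supseteq S'$, and $\zeta(y)=0$. So $\zeta$ agrees with $\xi_S$ on $J(o)$, and $o$ is safe. Finally let $o$ be a node of a twig taken from $T'$, and let $y\in J(o)$. If $y\in S'$, then $y\in W$ and $\zeta(y)=1$. If $y\notin S'$, then $y\notin\Omega\supseteq S$, and $\zeta(y)=0$. So $\zeta$ agrees with $\xi_{S'}$ on $J(o)$, and $o$ is safe. This proves the claim.

\medskip
By Lemma~\ref{lem:cert} we have $\mathcal{N}_\zeta\vDash\varphi$, and so $\cov(\zeta)=1$. Let $g$ be the block of $x$, let $S_g$ be the cover that $S$ has in $g$, and let $S^*$ be a cover in $g$ with the value $1$ in $\zeta$. By Lemma~\ref{lem:useless}, $S^*\subseteq(S_g\setminus\{x\})\cup W$. For each colour, at most one twig of $T'$ uses bits of $g$. Hence $W$ has at most $\sigma D\Delta^2$ bits in $g$. So $S^*$ and $S_g$ are different covers whose symmetric difference has at most $2\sigma D\Delta^2\leq h$ words. The characteristic vectors of $S^*\setminus S_g$ and those of $S_g\setminus S^*$ have the same sum. This contradicts (V1).
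\end{proof}

\begin{remark}
Theorems~\ref{thm:lower} and~\ref{thm:strictupper} remain true if the weaker logic may use arbitrary built-in relations, since these only add fixed atomic facts to the circuits. They also hold if requantification of variables is forbidden, because $\varphi_k$ does not use it.
\end{remark}

\subsection{The hierarchy of the arity fragments}

We can now collect our results.

\begin{corollary}\label{cor:chain}
On the level of sentences, for every $k\geq1$,
\[
  \DEP[k]<\EXC[k]<\INCs[k]<\DEP[k+1].
\]
In particular $\ESO[k]<\INCs[k]<\ESOf[k]$ and $\INCs[k]<\INCs[k+1]$.
\end{corollary}

\begin{proof}
The inclusions are given by Proposition~\ref{prop:known}(b) and Theorem~\ref{thm:upper}. The second is proper by Theorem~\ref{thm:lower}, and the third by Theorem~\ref{thm:strictupper} and Proposition~\ref{prop:known}(a). For $k=1$ the first is proper by Proposition~\ref{prop:known}(b). For $k\geq2$, an $\ESO[k]$-sentence can say on finite models that a $k$-ary relation has even cardinality. It guesses a linear order and a subrelation that contains every second tuple in the lexicographic order. By Proposition~\ref{prop:known}(a) and (c), $\DEP[k]$ cannot say this.
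\end{proof}

\section{Conclusion}

We have extended the correspondence between $\EXC[k]$ and $\ESO[k]$ to formulas, and for sentences we have matched the number of exclusion atoms with the number of relation quantifiers. We have also shown that exclusion logic, strict inclusion logic and dependence logic, which are equivalent on sentences when the arity is unbounded, never have equivalent arity fragments.

Some questions remain. The proof of Theorem~\ref{thm:lower} shows that a constant depth verifier for an $\INCs[k]$-sentence may need $\Omega(n^k\log\log n)$ guessed bits, while $O(n^k\log n)$ bits suffice by Theorem~\ref{thm:upper}. We do not know the true order. Also, as in Ajtai's theorem, the arity of our vocabulary grows with $k$. Proving the whole chain on graphs would show that the arity hierarchy of ESO is infinite on graphs, which to our knowledge is open.

\end{document}
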